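# QUASIRANDOM GROUPS AND IDEMPOTENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Gowers proved that if a group of order $n$ has no non-trivial representation of dimension less than $k$, then the equation $ab=c$ can be solved in any three subsets whose sizes have product greater than $n^3/k$. We give a short proof of this theorem and of its counting version, with the original constants, that uses no spectral theory and no Fourier analysis. A one-line identity turns an extremal triple of functions into an idempotent of the group algebra, and the theorem follows on taking its trace.*

## §1. Introduction.

A subset of a group is *product-free* if it contains no solution of $ab=c$. The standard example is a coset $gH$ with $g\notin H$, and it can be checked in a line: if $a$ and $ab$ lie in $gH$, then $b=a^{-1}(ab)$ lies in $H$, and hence not in $gH$. Babai and Sós [2] asked whether every group of order $n>1$ has a product-free subset of size proportional to $n$. By combining several cosets, Kedlaya [9] obtained one of size proportional to $n^{11/14}$.

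The question was settled by Gowers [6, Theorem 3.3]. He showed that if $G$ has no non-trivial representation of dimension less than $k$, and $|A||B||C|>n^3/k$, then $ab=c$ has a solution in $A\times B\times C$. If $|A||B||C|\ge n^3/(\eta^2k)$, then it has at least $(1-\eta)|A||B||C|/n$ solutions. As a consequence, product-free subsets of $\mathrm{PSL}_2(q)$ have size at most $2n^{8/9}$.

The proofs of this theorem that we know of are of two kinds. Those of the first kind follow an idea of Sarnak and Xue [12]. One diagonalizes $M^TM$, where $M$ is a convolution matrix, shows that its eigenvalues on the functions of mean zero have multiplicity at least $k$, bounds them by comparison with the trace, and converts this into a bound on an operator norm. Gowers argues in this way using singular values, and there are versions by Babai, Nikolov and Pyber [1], Kedlaya [10] and Gill [5]. Nikolov and Pyber [11, Appendix] fit the case where one set is symmetric on a page. Proofs of the second kind (see [7]) are brief calculations with the non-Abelian Plancherel formula, and so rest on complete reducibility and Schur orthogonality. For the particular groups $\mathrm{SL}_2(q)$, Gowers and Viola [8, §6] obtain mixing by another route.

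The proof given here is about as short as these, but has neither the spectral theorem nor the Plancherel formula behind it. Nothing is diagonalized, and no representation is decomposed. We need only three facts: a continuous function on a compact set has a maximum; the unit vector with the largest inner product with $v\ne0$ is $v/\|v\|$; and the trace of a projection is its rank. We choose the three functions for which the error term is largest, and observe that their product, suitably scaled, is equal to its own square.

It is known that maximizing the cubic form $\langle x^2,x\rangle$ produces an idempotent in a commutative algebra with an invariant inner product: see Tkachev [13, Proposition 2.1] and the references there. Our argument is a non-commutative, three-variable relative of that device. The formula for the rank of an idempotent in a group algebra is classical, and the passage from sets to functions of mean zero is the usual one. What we have not found elsewhere is the identity (3) below and its use to prove Gowers's theorem.

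Section 2 contains the main argument. In Section 3 we deduce the theorem and its corollary for $\mathrm{PSL}_2(q)$. Section 4 consists of two remarks and a question.

## §2. An extremal triple.

Let $G$ be a group of order $n$. We write a function $x:G\to\mathbb R$ as a formal sum $\sum_g x(g)g$, and multiply such sums using the group law. This gives the group algebra $\mathbb RG$, with inner product $\langle x,y\rangle=\sum_g x(g)y(g)$. Put $x^*=\sum_g x(g)g^{-1}$, and let $\tau(x)$ be the coefficient of the identity in $x$. Then $\|x^*\|=\|x\|$, $(xy)^*=y^*x^*$, and

$$\tau(xy)=\sum_g x(g)y(g^{-1})=\langle x,y^*\rangle=\tau(yx).\tag{1}$$

Let $W$ be the space of elements whose coefficients sum to zero. It is closed under $x\mapsto x^*$. Since the sum of the coefficients is multiplicative, any product with a factor in $W$ lies in $W$.

The following lemma is a form of the convolution inequality of [1]. Here and below, $k$ is any positive real number.

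**Lemma 2.1.** *Suppose that every non-trivial representation of $G$ has dimension at least $k$. Then for all $x,y,z\in W$,*
$$|\tau(xyz)|\le (n/k)^{1/2}\,\|x\|\,\|y\|\,\|z\|.$$

**Proof.** We may assume that $\tau(xyz)$ does not vanish identically on $W^3$. Choose unit vectors $x,y,z\in W$ for which $\lambda=\tau(xyz)$ is as large as possible. Then $\lambda>0$, and by trilinearity it is enough to show that $n/\lambda^2\ge k$.

We have $\lambda=\langle xy,z^*\rangle$ and $xy\in W$. By maximality, the unit vector $z^*$ must point in the direction of $xy$, so $xy=\lambda z^*$. By (1), the triples $(y,z,x)$ and $(z,x,y)$ also attain the maximum. Thus

$$xy=\lambda z^*,\qquad yz=\lambda x^*,\qquad zx=\lambda y^*,\tag{2}$$

and therefore

$$(xyz)x=(xy)(zx)=\lambda^2z^*y^*=\lambda^2(yz)^*=\lambda^3x.\tag{3}$$

Multiplying on the right by $yz$, we see that $p=\lambda^{-3}xyz$ satisfies $p^2=p$.

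It follows that $w\mapsto wp$ is a projection of $\mathbb RG$ on to a subspace $V$ of $W$. For each $g\in G$, the coefficient of $g$ in $gp$ is $\tau(p)=\lambda^{-2}$. So the projection has trace $n/\lambda^2$, which means that
$$\dim V=n/\lambda^2.$$

The group $G$ acts on $V$ by left multiplication. The action is non-trivial, because a vector fixed by $G$ has all its coefficients equal, and the only such vector in $W$ is $0$. Hence $n/\lambda^2\ge k$. $\square$

## §3. Products of large sets.

To obtain Gowers's theorem, we subtract from each characteristic function its mean.

**Theorem 3.1.** *Let $G$ be a group of order $n$ whose non-trivial representations all have dimension at least $k$. Let $A,B,C\subset G$, and let $N$ be the number of triples $(a,b,c)\in A\times B\times C$ with $ab=c$. Then*
$$\left|N-\frac{|A||B||C|}{n}\right|\le\left(\frac{n|A||B||C|}{k}\right)^{1/2}.\tag{4}$$
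*In particular, $N>0$ if $|A||B||C|>n^3/k$, as happens when each set has size greater than $n/k^{1/3}$. If $\eta>0$ and $|A||B||C|\ge n^3/(\eta^2k)$, then $N\ge(1-\eta)|A||B||C|/n$.*

**Proof.** Let $u=n^{-1}\sum_g g$. Then $u^2=u$, $\tau(u)=1/n$, and $uw=wu=0$ for every $w\in W$. Define $x,y,z\in W$ by
$$\sum_{a\in A}a=|A|u+x,\qquad \sum_{b\in B}b=|B|u+y,\qquad \sum_{c\in C}c^{-1}=|C|u+z.$$
The coefficient of the identity in the product of these three sums is $N$, so
$$N=|A||B||C|/n+\tau(xyz).$$
Since $u$ is orthogonal to $W$, we have $\|x\|^2\le|A|$, $\|y\|^2\le|B|$ and $\|z\|^2\le|C|$. Lemma 2.1 now gives (4).

For non-empty sets, the ratio of the right-hand side of (4) to $|A||B||C|/n$ is $\bigl(n^3/(k|A||B||C|)\bigr)^{1/2}$. This is less than $1$ under the first hypothesis and at most $\eta$ under the second. $\square$

That completes the proof of the main theorem. To apply it to $\mathrm{PSL}_2(q)$ one needs a value of $k$, which is supplied by a result of Frobenius quoted in [6]. For completeness we include the standard proof (compare [4]).

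**Lemma 3.2.** *If $\rho$ is a non-trivial complex representation of $\mathrm{PSL}_2(q)$, then $\dim\rho\ge(q-1)/2$.*

**Proof.** Regard $\rho$ as a representation of $\mathrm{SL}_2(q)$. For $t,s\in\mathbb F_q$ with $s\neq0$, put
$$e_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad d_s=\begin{pmatrix}s^{-1}&0\\0&s\end{pmatrix}.$$
The $e_t$ and their transposes generate $\mathrm{SL}_2(q)$, and the transpose of $e_t$ is conjugate to $e_{-t}$. So $\rho$ is non-trivial on the Abelian group formed by the $e_t$. Hence there are a vector $v\ne0$ and a non-trivial additive character $\chi$ of $\mathbb F_q$ such that $\rho(e_t)v=\chi(t)v$ for all $t$.

Since $e_td_s=d_se_{s^2t}$, the matrix $e_t$ acts on $\rho(d_s)v$ as multiplication by $\chi(s^2t)$. Different values of $s^2$ give different characters $t\mapsto\chi(s^2t)$, and therefore linearly independent vectors. There are at least $(q-1)/2$ such values. $\square$

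**Corollary 3.3.** *A product-free subset of $\mathrm{PSL}_2(q)$ has size at most $2n^{8/9}$, where $n$ is the order of the group.*

**Proof.** Take $k=(q-1)/2$. As $n\le q^3$, we have $k\ge q/4\ge n^{1/3}/4$. By Theorem 3.1 with $A=B=C$, a product-free set has size at most $n/k^{1/3}\le 4^{1/3}n^{8/9}$. $\square$

## §4. Remarks and an open question.

The representation constructed in Lemma 2.1 is real. So, for $G$ non-trivial, we may take $k$ to be the least dimension $d$ of a non-trivial real representation. (Kedlaya [10] makes the same observation about the spectral proof.) With this choice the lemma is sharp. Indeed, a non-trivial real representation of dimension $d$ is irreducible, so it occurs as a subspace of $W$ invariant under left multiplication. The orthogonal projection on to this subspace commutes with left multiplication, so it has the form $w\mapsto wp$, where $p=p^2\in W$ and $\|p\|^2=\tau(p)=d/n$. Then $x=y=z=p$ gives equality. Thus every extremal triple produces a non-trivial real representation of the smallest possible dimension.

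The one analytic step in our argument is the choice of the extremal triple. Some step that leaves the rational numbers is unavoidable, because Theorem 3.1 is false if its hypothesis is imposed only on rational representations. For a prime $\ell$, the group $\mathbb Z/\ell\mathbb Z$ has no non-trivial rational representation of dimension less than $\ell-1$, yet its middle third is sum-free.

Gowers also asked about the number of progressions $(x,gx,g^2x)$ in $A\times B\times C$. Bhangale, Harsha and Roy [3] proved the expected estimate for all quasirandom groups, using non-Abelian Fourier analysis. The corresponding trilinear form lacks the cyclic symmetry that gave us (2).

**Question 4.1.** *Can the estimate for progressions be proved by constructing a representation directly from an extremal triple for that form?*
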